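\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dt}{\partial_t}
\newcommand{\dr}{\partial_r}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}

\begin{document}
\begin{center}
{\Large\bf A priori estimates at the scaling-critical regularity\\[0.5ex]
and finite time blow-up for an inextensible hanging string}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study an inextensible string with one fixed end and one free end, with or without gravity.
A priori estimates and local existence were known in the weighted Sobolev spaces $X^m$ for $m\geq4$.
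We prove a priori estimates, existence and uniqueness for large data at $m=3$, the regularity that is invariant under scaling about the free end.
The existence time depends on the norm of the data, on the stability constant, and on the concentration of the data at the free end.
The last dependence cannot be removed: there are solutions, with data in a fixed bounded set, whose curvature blows up at any prescribed short time.
Consequently a bound on the $X^m$ norm gives a uniform time of stable existence exactly when $m>3$.
\end{abstract}

\section{Introduction}
Let $x(s,t)\in\mathbb R^3$ be the position of the point of a uniform string at arc length $s\in[0,1]$ from its free end, and let $\tau(s,t)$ be the tension.
In dimensionless variables the motion obeys
\begin{equation}\label{Eq}
\ddot x-(\tau x')'=g,\qquad |x'|=1,\qquad x(1,t)=0,\qquad\tau(0,t)=0,
\end{equation}
where $g$ is a constant vector of length $1$ or $0$. We prescribe $(x,\dot x)|_{t=0}=(x_0,x_1)$.
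The constraint determines the tension at each time through
\begin{equation}\label{BVP}
-\tau''+|x''|^2\tau=|\dot x'|^2,\qquad\tau(0)=0,\qquad\tau'(1)=-g\cdot x'(1).
\end{equation}
The equation for $x$ degenerates at $s=0$, and hyperbolicity is expressed by the stability condition
\begin{equation}\label{SC}
\tau(s,t)/s\geq c_0>0.
\end{equation}

Reeken \cite{R} solved a problem of this kind for an infinite string near equilibrium.
For $g=0$, Preston \cite{P} proved local existence and uniqueness in the weighted space $X^4$ recalled below.
\c{S}eng\"ul and Vorotnikov \cite{SV} constructed generalized solutions.
For general $g$, Iguchi and Takayama obtained a priori estimates in $X^m$ for integers $m\geq4$, on a time interval that depends only on the norm of the data and on $c_0$ \cite[Theorem 2.1]{IT1}.
They then proved existence in the same range \cite{IT2,IT3}.
Their recent paper \cite{IT4} gives existence and a blow-up criterion for a closed string, which has no free end.
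Singularities have been observed numerically \cite{TZN}, but we know of no earlier proof that a curvature singularity occurs.

The scaling $(x,\tau)\mapsto\lambda^{-1}(x,\tau)(\lambda s,\lambda^{1/2}t)$ preserves the differential equations and the leading part of the $X^3\times X^2$ norm.
So $m=3$ is the natural limit of the theory. We reach this limit, and we show that the form of the estimates must change there.

\medskip
In the variable $r=2\sqrt s$, the unit tangent behaves like a radial wave map on a four-dimensional ball, with a wave speed determined by the solution.
At $m=3$ the time derivative of the speed need not be bounded, and we estimate it in $L^2$ of space-time instead.
To leading order it is generated by products of an incoming and an outgoing wave, and it enters the energy identity only against such products.
We control these products by an interaction functional that goes back to Glimm \cite{G}.
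We use it in the form of the div--curl lemma that Zhou \cite{Z} and Wang and Zhou \cite{WZ} developed for radial wave equations.
We also use multiplier estimates of the type of \cite{M,KSS}, and logarithmic interpolation as in \cite{Y,BKM}.

The singularity arises as follows.
A small standing wave near the free end lowers the tension between itself and the end by a fixed factor, whatever its scale.
This drop amplifies a much shorter wave that arrives at the same moment.
Infinitely many waves can therefore reach the same critical size simultaneously, although their initial sizes decay geometrically.
The scheme of stacking layers at separated scales and solving backward from the singular time is due to C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}, who used it for the Euler equations.

\medskip
Section \ref{s:res} states the results. Section \ref{s:char} derives a characteristic form of the equations and its balance laws.
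Sections \ref{s:ape}, \ref{s:uni} and \ref{s:ex} treat a priori estimates, uniqueness and existence. Section \ref{s:bu} constructs the singular solutions.

\medskip\noindent
{\bf Notation.}
Dots and primes denote $\dt$ and $\partial_s$, and the subscripts $t,r$ denote derivatives.
We write $f\lesssim h$ for $f\leq Ch$, and $f\simeq h$ if also $h\lesssim f$.
The symbol $\iint$ is integration in $dr\,dt$ over the time interval under discussion.

\section{Main results}\label{s:res}
For $m\geq0$, let $X^m$ be the space of functions $w$ on $(0,1)$ such that $z\mapsto w(|z|^2)$ belongs to $H^m$ of the unit disc in $\mathbb R^2$.
For integers $m$ this is the space used in \cite{IT1}; see \cite[Proposition 3.2]{T}. In particular,
\begin{align*}
\|w\|_{X^1}&\simeq\|w\|_{L^2}+\|s^{1/2}w'\|_{L^2},\qquad
\|w\|_{X^2}\simeq\|w\|_{H^1}+\|sw''\|_{L^2},\\
\|w\|_{X^3}&\simeq\|w\|_{H^1}+\|s^{1/2}w''\|_{L^2}+\|s^{3/2}w'''\|_{L^2},\\
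\|w\|_{X^4}&\simeq\|w\|_{H^2}+\|sw'''\|_{L^2}+\|s^2w''''\|_{L^2}.
\end{align*}
A \emph{solution} on $[0,T]$ is a function $x\in C^0([0,T];X^3)\cap C^1([0,T];X^2)$ satisfying \eqref{Eq}, with $\tau$ given by \eqref{BVP}.
It is \emph{stable} if $\inf\tau/s>0$, and \emph{regular} if $x\in\bigcap_{j=0}^4C^j([0,T];X^{4-j})$.

Data in $X^3\times X^2$ are \emph{admissible} if $|x_0'|=1$, $x_0'\cdot x_1'=0$, and $\dt^jx(1,0)=0$ for $j\leq2$, the derivatives being computed from the equations.
They are \emph{regular} if, in addition, they lie in $X^4\times X^3$ and the last condition holds for $j=3$.
We write $\tau_0$ for the initial tension.
We use the following case of \cite[Theorem 1.1]{IT3}: regular data with $\tau_0/s\geq2c_0$ generate a regular stable solution, for a time depending only on $c_0$ and their $X^4\times X^3$ norm.

Concentration at the free end is measured by
\[
\cN(\delta)=\int_0^\delta\Bigl(s|x_0''|^2+s^3|x_0'''|^2+\frac{|x_1'|^2+s^2|x_1''|^2}{\tau_0'(0)}\Bigr)ds .
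\]
It tends to zero with $\delta$ for all data in $X^3\times X^2$ with $\tau_0'(0)>0$.

\begin{theorem}\label{th:APE}
There is an absolute constant $\eta_0>0$ with the following property.
For any $M_0,c_0>0$ and $\delta\in(0,1]$ there are $T,C>0$ such that, if
\begin{equation}\label{ID}
\|x_0\|_{X^3}+\|x_1\|_{X^2}\leq M_0,\qquad\tau_0/s\geq2c_0,\qquad\cN(\delta)\leq\eta_0,
\end{equation}
then every regular solution satisfies, for $t\leq T$ in its interval of definition,
\begin{equation}\label{APE}
\sum_{j=0}^3\|\dt^jx(t)\|_{X^{3-j}}\leq C,\qquad\frac12\leq\frac{\tau}{\tau_0}\leq2,\qquad|\tau'|\leq C,\qquad|\dot\tau|\leq Cs^{1/2}.
\end{equation}
On the same interval, $\|x(t)\|_{X^4}+\|\dot x(t)\|_{X^3}$ is bounded in terms of its initial value and $M_0,c_0,\delta$.
\end{theorem}

\begin{theorem}\label{th:EU}
After decreasing $\eta_0$ and $T$, all admissible data satisfying \eqref{ID} generate a solution on $[0,T]$ with the bounds \eqref{APE}.
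It is unique among stable solutions, and it is regular if the data are regular.
On the set of these data, the solution map is H\"older continuous from $X^1\times L^2$ to $C^0([0,T];X^1\times L^2)$, with any exponent less than $1$.
\end{theorem}

\begin{theorem}\label{th:BU}
Let $|g|=1$ or $g=0$. There is $M$ such that the following hold for every $T\in(0,\frac14]$.
\begin{enumerate}
\item[\rm(1)] There is a planar solution on $[0,T)$, stable on compact subintervals, with
\[
\|x_0\|_{X^3}+\|x_1\|_{X^2}\leq M,\qquad\frac{\tau_0}{s}\geq\frac14,\qquad
\lim_{t\to T}\int_0^1s|x''(s,t)|^2ds=\infty.
\]
\item[\rm(2)] There are regular stable solutions $x^{(n)}$ on $[0,T]$, with the same bounds on their data, such that
$\|x^{(n)}(T)\|_{X^3}\to\infty$ and $\partial_s\tau^{(n)}(0,T)\to0$.
\end{enumerate}
The data can be taken arbitrarily close in $X^1\times L^2$ to the hanging state of rest if $g\neq0$, and to a rigid rotation if $g=0$.
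\end{theorem}

\begin{remark}\rm
(1) For real $m>3$, bounded sets of $X^m\times X^{m-1}$ are precompact in $X^3\times X^2$.
So $\delta$, and hence $T$ and $C$ in Theorem \ref{th:APE}, depend only on $m$, $c_0$ and the norm in that space.
By Theorem \ref{th:BU}(2), no such uniform statement holds for any $m\leq3$.
In particular, \cite[Theorem 2.1]{IT1} is false at $m=3$ unless a condition on concentration is added.

(2) A stable solution continues as long as \eqref{ID} holds at each time with fixed $M_0,c_0,\delta$. A regular solution stays regular for just as long.

(3) The data in Theorem \ref{th:BU}(1) are only shown to lie in $X^3\times X^2$. Whether smooth data can lead to a curvature singularity remains open.
We do not prove continuity of the solution map in the strong $X^3$ topology, and we prove persistence of higher regularity only for $X^4$.
\end{remark}

\section{Characteristic form of the equations}\label{s:char}
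\subsection{A first order system}
For a stable solution put
\[
u=x',\qquad r=2\sqrt s\in(0,2),\qquad\kappa=\sqrt{\tau/s},\qquad\ell=\log\kappa,\qquad\theta=-\tfrac12\ell_t.
\]
For a vector field $v\perp u$, let $D_tv$, $D_rv$, $D_sv$ be the parts of its derivatives orthogonal to $u$.
Then $D_tu_r=D_ru_t$ and $[D_t,D_r]=\Omega$, where $\Omega v=(u_r\cdot v)u_t-(u_t\cdot v)u_r$.
The equations $u_{tt}=(\tau u)''$ and \eqref{BVP} become
\begin{equation}\label{WM}
D_tu_t=\kappa^2\Bigl(D_r+\frac3r+4\ell_r\Bigr)u_r,\qquad
\bigl(r^3(\kappa^2)_r\bigr)_r=r^3(\kappa^2|u_r|^2-|u_t|^2).
\end{equation}
At $r=2$ we have
\begin{equation}\label{BC}
\tau u_r=-g+(g\cdot u)u.
\end{equation}
The incoming and outgoing waves are
\[
p=r^{3/2}(\kappa^{-1/2}u_t+\kappa^{1/2}u_r),\qquad q=r^{3/2}(\kappa^{-1/2}u_t-\kappa^{1/2}u_r),\qquad Z=(p,q).
\]
In these variables \eqref{WM} reads
\begin{equation}\label{pq}
\begin{aligned}
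(D_t-\kappa D_r)p&=-\frac{3\kappa}{2r}q+f_-,& f_-&=2\kappa_rp+(\theta-\tfrac32\kappa_r)q,\\
(D_t+\kappa D_r)q&=\frac{3\kappa}{2r}p+f_+,& f_+&=-2\kappa_rq+(\theta+\tfrac32\kappa_r)p,
\end{aligned}
\end{equation}
\begin{equation}\label{kr}
\kappa_r=-\frac1{2r^3\kappa}\int_0^r\kappa\,p\cdot q\,d\rho.
\end{equation}
The powers of $\kappa$ are chosen so that $\theta$ only couples opposite directions.
Equations \eqref{pq} and \eqref{kr} are invariant under $(t,\kappa,Z)\mapsto(\kappa_0t,\kappa/\kappa_0,Z/\sqrt{\kappa_0})$.
When $\kappa_0=\kappa(0,0)$, we call the new variables \emph{normalized}.

We define
\begin{gather*}
P=D_rp-\frac{3q}{4r},\qquad Q=D_rq-\frac{3p}{4r},\qquad\cZ=(P,Q,p/r,q/r),\\
e_-=|P|^2+\frac{9|p|^2}{8r^2},\qquad e_+=|Q|^2+\frac{9|q|^2}{8r^2},\qquad e=e_-+e_+,\\
n=\frac{|P||q|+|Q||p|}r+\frac{|Z|^2}{r^2}.
\end{gather*}
Note that $e\simeq|D_rZ|^2+|Z|^2/r^2$.

\subsection{Estimates for the tension}
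Suppose that $k^{-1}\leq\kappa\leq k$ on $(0,r)$.
From \eqref{kr} and by integrating $\dr(|Z|^2/r)$ we get, with constants depending only on $k$,
\begin{equation}\label{basic}
|\kappa_r|\lesssim\frac1{r^3}\int_0^r|Z|^2d\rho,\qquad
\frac{|Z|^2}r+r|\kappa_r|+\int_0^r|\kappa_r|\,d\rho\lesssim\int_0^re\,d\rho.
\end{equation}
By \eqref{pq},
\[
\dt(p\cdot q)=\kappa(q\cdot D_rp-p\cdot D_rq)+\tfrac32\Bigl(\frac\kappa r+\kappa_r\Bigr)(|p|^2-|q|^2)+\theta|Z|^2.
\]
If also $\rho|\kappa_r|\lesssim1$ on $(0,r)$, differentiating \eqref{kr} in time therefore gives
\begin{equation}\label{thr}
r|\theta_r|\lesssim r|\kappa_r||\theta|+\frac1{r^2}\int_0^r(\rho n+|\theta||Z|^2)\,d\rho.
\end{equation}

We also use Green's function $\cG$ for the problem $-w''+|x''|^2w=h$, $w(0)=0$, $w'(1)=a$.
By \cite[Lemmas 3.1, 3.2 and 3.7]{IT1}, with constants depending on $\|s^{1/2}x''\|_{L^2}$,
\begin{equation}\label{Green}
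\begin{gathered}
\cG(s,\sigma)+\sigma|\partial_\sigma\cG(s,\sigma)|\lesssim\min\{s,\sigma\},\qquad
\|w'\|_{L^2}\lesssim|a|+\|s^{1/2}h\|_{L^1},\\
\frac{|w|}s+|w'|\lesssim|a|+\int_0^1\min\{1,\sigma/s\}|h|\,d\sigma.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:basic}
Suppose that $\|x\|_{X^3}+\|\dot x\|_{X^2}\leq M$ and $\tau/s\geq c_0$. With constants depending on $M$ and $c_0$, we have $\kappa\simeq1$,
\[
\sum_{j\leq3}\|\dt^jx\|_{X^{3-j}}+|\tau'|+r|\kappa_r|+\int_0^2e\,dr\lesssim1,
\]
\begin{equation}\label{th}
|\theta|+r|\theta_r|\lesssim1+\int_0^2\min\Bigl\{1,\frac{\rho^2}{r^2}\Bigr\}\frac{|Z|e^{1/2}}{\rho^2}\,d\rho\lesssim\frac1r.
\end{equation}
Conversely, bounds for $\kappa$, $1/\kappa$ and $\int e\,dr$ give a bound for $M$.
Under such bounds, convergence of $\cZ$ in $L^2(0,2)$, of $\kappa$ uniformly, and of $u$ pointwise implies convergence of $(x,\dot x)$ in $X^3\times X^2$.
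\end{lemma}

\begin{proof}
Applying \eqref{Green} to $\tau$ bounds $\tau'$, $\kappa$ and $r\ell_r=\tau'/\kappa^2-1$.
Whenever $\kappa\simeq1$ and $r|\kappa_r|\lesssim1$ on $(0,R)$, a change of variable gives
\begin{equation}\label{equiv}
\int_0^Re\,dr\simeq\int_0^{R^2/4}\bigl(|u_t|^2+s^2|D_su_t|^2+s|u'|^2+s^3|D_su'|^2\bigr)ds.
\end{equation}
The components of $u_t'$ and $u''$ along $u$ are quadratic in $(u_t,u')$ and are controlled by \eqref{basic}.
Together with \eqref{kr}, this also proves the last two assertions.

The function $\dot\tau$ solves the boundary value problem above with
\[
a=-g\cdot u_t(1),\qquad h=2u_t\cdot D_tu_t-2\kappa^2u_r\cdot D_ru_t.
\]
By \eqref{WM}, $|h|\,ds\lesssim|Z|e^{1/2}r^{-2}dr$. Hence \eqref{Green} gives \eqref{th} and $\|\dot\tau'\|_{L^2}\lesssim1$.
The bounds for $\dt^2x$ and $\dt^3x=(\dot\tau u+\tau u_t)'$ now follow from the equation.
\end{proof}

For a regular solution, \cite[Lemmas 4.3 and 4.6]{IT1} show that $u_r$, $r^{1/4}u_t$, $ru_{rr}$ and $ru_{tr}$ are bounded.
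Thus, with constants depending on the solution,
\begin{equation}\label{reg}
e+|\kappa_r|\lesssim r^{1/2},\qquad|\theta|+r|\theta_r|\lesssim1.
\end{equation}

\subsection{Balance laws}
In this subsection constants depend only on upper and lower bounds for $\kappa$ in the region considered. Put
\begin{gather*}
H_-=\frac{9|p|^2-12p\cdot q}{16r^2},\qquad H_+=\frac{9|q|^2-12p\cdot q}{16r^2},\\
\cR=(1+r|\kappa_r|)|\kappa_r|e+|\theta||P||Q|+(|\theta|+r|\theta_r|+n)n.
\end{gather*}

\begin{lemma}
Every stable solution satisfies, in the sense of distributions on $r>0$,
\begin{align}
\dt(e_\pm+H_\pm)\pm\dr\bigl(\kappa(e_\pm-H_\pm)\bigr)&=\pm\frac{15\kappa}{8r^3}\,p\cdot q+O(\cR),\label{L}\\
\dt\mu+\dr\Bigl(\kappa\Bigl(|P|^2+|Q|^2+\frac{24p\cdot q-|Z|^2}{16r^2}\Bigr)\Bigr)&=\frac{5\kappa|Z|^2}{4r^3}+O(\cR),\label{Mor}
\end{align}
where $|\mu|\lesssim e$.
\end{lemma}

\begin{proof}
Differentiating \eqref{pq} in $r$ gives
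\begin{equation}\label{PQ}
\begin{aligned}
(D_t-\kappa D_r)P&=\frac{3\kappa}{4r^2}(q-\tfrac32p)+3\kappa_rP+(\theta-\tfrac32\kappa_r)Q+\theta_rq+\Xi_-,\\
(D_t+\kappa D_r)Q&=-\frac{3\kappa}{4r^2}(p-\tfrac32q)-3\kappa_rQ+(\theta+\tfrac32\kappa_r)P+\theta_rp+\Xi_+.
\end{aligned}
\end{equation}
Here $\Xi_\pm$ collect the terms with $\kappa_r/r$, $\kappa_{rr}$ and $\Omega$.
By \eqref{kr} and $|u_t\wedge u_r|=|p\wedge q|/(2r^3)$, they are smooth functions of $(r,\kappa,\kappa_r,Z)$, and
\[
|\Xi_\pm|\lesssim\bigl(|\kappa_r|/r+\kappa_r^2+|p||q|/r^3\bigr)|Z|.
\]
Since $\kappa$ is locally Lipschitz, Friedrichs' lemma allows us to multiply \eqref{PQ} by $P$ and $Q$. This gives
\[
(\dt-\kappa\dr)|P|^2=\frac{3\kappa}{2r^2}P\cdot(q-\tfrac32p)+O(\cR).
\]
Using $(D_t+\kappa D_r)p=2\kappa P+f_-$ and \eqref{pq}, we also find
\begin{align*}
(\dt+\kappa\dr)H_-&=-\frac{3\kappa}{2r^2}P\cdot(q-\tfrac32p)+\frac\kappa{r^3}\bigl(\tfrac32p\cdot q-\tfrac94|p|^2\bigr)+O(\cR),\\
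(\dt-\kappa\dr)\frac{|p|^2}{r^2}&=\frac\kappa{r^3}(2|p|^2-3p\cdot q)+O(\cR).
\end{align*}
Adding the three identities with weights $1,1,\frac98$ gives the lower sign in \eqref{L}.
Time reversal exchanges $p$ and $-q$ and gives the upper sign.
To obtain \eqref{Mor}, subtract the lower law from the upper one, and then subtract $\frac58$ times
\[
\dt\frac{|q|^2-|p|^2}{r^2}+\dr\frac{\kappa|Z|^2}{r^2}=\frac\kappa{r^3}(6p\cdot q-2|Z|^2)+O(\cR).\qedhere
\]
\end{proof}

For $1\leq\beta\leq2$ the density $h_\beta=e_-+H_-+\beta(e_++H_+)$ is a positive definite quadratic form in $\cZ$. Indeed, its lower order part is
$r^{-2}\{\frac{27}{16}(|p|^2+\beta|q|^2)-\frac34(1+\beta)p\cdot q\}$.

Let $0<\rho<R\leq\frac12$. Let $\chi$ equal $1$ on $[0,R]$, vanish for $r\geq2R$, and be linear in between. Put $\omega=\chi\min\{r/\rho,1\}$.
Multiply \eqref{Mor} by $\omega$. On $r<\rho$ the flux and the source together contribute at least
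$\kappa\rho^{-1}(|P|^2+|Q|^2+\frac7{16}|Z|^2/r^2)$. Therefore
\begin{equation}\label{K}
K_\rho:=\frac1\rho\iint_{r<\rho}e+\iint_{\rho<r<R}\frac{|Z|^2}{r^3}
\lesssim\sup_t\int_0^{2R}e+\frac1R\iint_{R<r<2R}e+\iint\omega\cR.
\end{equation}

Next let $w=\omega$, or $w=\chi$ if the solution is regular. In both cases there is no flux at $r=0$. Differentiate
\[
\int_{r_1<r_2}[w(e_++H_+)](r_1)\,[w(e_-+H_-)](r_2)\,dr_1dr_2
\]
in time using \eqref{L}. The flux terms give $-2\int w^2\kappa(e_+e_--H_+H_-)\,dr$. Thus
\begin{equation}\label{Int}
\iint w^2e_+e_-\lesssim\Bigl(\sup_t\int we\Bigr)\Bigl\{\sup_t\int we+\iint\Bigl(|w_r|e+\frac{w|Z|^2}{r^3}+w\cR\Bigr)\Bigr\}+\iint\frac{w^2|Z|^4}{r^4}.
\end{equation}
For a solution that is not regular, mollify the two laws in $r$ first and use Fatou's lemma.

Finally, for $I_j=(2^{-j},2^{1-j})$ with $j\geq0$, and for $J\geq1$, put
\begin{gather*}
a_j(t)^2=2^j\int_{I_j}e\,dr,\qquad b_j(t)^2=\int_{I_j}\frac{|Z|^2}{r^3}dr,\qquad
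S=\sup_j\int_0^Ta_j^2\,dt+\sum_j\int_0^Tb_j^2\,dt,\\
\Lambda_J(t)=1+\sum_{i,j}2^{-|i-j|/2}\min\{1,2^{J-i}\}\,a_ib_j.
\end{gather*}
We have $b_j\lesssim a_j$. The Cauchy--Schwarz inequality, first in $t$ and then in $i$, gives
\begin{equation}\label{log}
\int_0^T\Lambda_J\,dt\lesssim T+S\sqrt J.
\end{equation}

\section{A priori estimates for solutions}\label{s:ape}
All solutions in this section are regular.

\subsection{Estimate near the free end}
On a time interval $I=[t_1,t_2]$ define
\begin{align*}
\cE&=\sup_I\int_0^Re+\frac1R\iint_{R<r<2R}|Q|^2+\iint_{r<R}\frac{|Z|^2}{r^3}+\Bigl(\iint_{r<R}e_+e_-\Bigr)^{1/2},\\
\cD&=\int_0^{2R}e(t_1)\,dr+\iint_{R<r<2R}\Bigl(\frac{|P|^2}R+\frac{|Z|^2}{r^3}+\cR\Bigr)+R^{1/2}\|\theta(R,\cdot)\|_{L^2(I)}.
\end{align*}

\begin{lemma}\label{l:tip}
Suppose that $k^{-1}\leq\kappa\leq k$ on $(0,2R)\times I$. If $\cD$ is small enough in terms of $k$, then, with constants depending only on $k$,
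\[
\cE+\|\theta\|_{L^2((0,R)\times I)}\lesssim\cD,\qquad\iint_{r<R}\cR\lesssim\cD^2.
\]
\end{lemma}

\begin{proof}
Put $W=\cD+\iint_{r<R}\cR$. Add the two laws \eqref{L} and multiply by $\chi$. The sources cancel, and the outgoing flux has the favorable sign. Hence
\[
\sup_I\int\chi e+\frac1R\iint_{R<r<2R}|Q|^2\lesssim W.
\]
Multiplying \eqref{Mor} by $\chi$ then gives $\iint\chi|Z|^2/r^3\lesssim W$.
Since $\chi$ is nonincreasing, \eqref{basic} gives $\chi|Z|^2/r\lesssim\int\chi e$. Now \eqref{Int} yields $\cE\lesssim W$.

Assume for the moment that $\cE$ is small, and let $\|\cdot\|$ be the norm of $L^2((0,R)\times I)$.
By \eqref{basic} and $n^2\lesssim e_+e_-+|Z|^4/r^4$,
\[
\|n\|+\bigl\||P||Q|\bigr\|\lesssim\cE,\qquad\int_I\sup_{r<R}|\kappa_r|\,dt\lesssim\cE.
\]
Hardy's inequality and \eqref{thr} give $\|r\theta_r\|\lesssim\|n\|+\cE\|\theta\|$.
Integration by parts gives $\|\theta\|\lesssim\|r\theta_r\|+\cD$.
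Thus $\|\theta\|+\|r\theta_r\|\lesssim\cE+\cD$, and so
\[
\iint_{r<R}\cR\lesssim\cE(\cE+\cD),\qquad\cE\lesssim\cD+\cE(\cE+\cD).
\]
The quantity $\cE$ is continuous in $t_2$ by \eqref{reg}, and $\cE\leq\cD$ when $t_2=t_1$. A continuity argument finishes the proof.
\end{proof}

\subsection{Proof of \eqref{APE}}
Let $R=\sqrt\delta/2$. Integrating \eqref{BVP} gives, on $(0,\delta)$,
\[
|\tau_0'-\tau_0'(0)|\leq\eta_0\Bigl(\tau_0'(0)+\sup_{(0,\delta)}|\tau_0'|\Bigr).
\]
For small $\eta_0$ we thus have $\tau_0'/\tau_0'(0)\in[\frac12,2]$ there.
By \eqref{equiv}, in normalized variables, $\int_0^{2R}e(0)\,dr\lesssim\cN(\delta)$ with an absolute constant.

Assume on $[0,T_1]$ that
\begin{equation}\label{boot}
\tfrac12\leq\tau/\tau_0\leq2,\qquad\int_0^2e\,dr\leq K.
\end{equation}
Let $C_0$ denote constants depending on $M_0,c_0$, and $C_1$ constants depending also on $K,\delta$.
By Lemma \ref{l:basic}, $|\theta|\leq C_1$ for $r\geq R$, and $\int_R^2\cR\,dr\leq C_1$.
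In normalized variables we therefore have $\frac12\leq\kappa\leq2$ on $(0,2R)$ and $\cD\lesssim\cN(\delta)+C_1T_1^{1/2}$.
If $\eta_0$ is below an absolute constant and $T_1$ is small, Lemma \ref{l:tip} gives, in these variables and on $(0,R)$,
\begin{equation}\label{small}
\cE+\|\theta\|_{L^2}+\sup|\kappa-1|+\Bigl(\iint\cR\Bigr)^{1/2}\lesssim\cN(\delta)+C_1T_1^{1/2}.
\end{equation}
The implied constant is absolute. For $\kappa-1$ we used \eqref{basic} and the bound for $\theta(R,\cdot)$.
Together with $|\theta|\leq C_1$ on $r\geq R$, this strictly improves the first assumption in \eqref{boot}.

At $r=2$, differentiating \eqref{BC} in time gives $|D_t(p-q)|\leq C_1$. Hence $|P+Q|\leq C_1$ there, by \eqref{pq}.
Fix a smooth function $1\leq\beta(r)\leq2$ with $\beta=1$ for $r\leq1$ and $\beta(2)=2$.
The boundary term in $\frac d{dt}\int h_\beta\,dr$ is at most $\kappa(|P|^2-2|Q|^2)+C_1\leq C_1$.
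The terms containing $\beta_r$ or $\beta-1$ are at most $C_1$. So \eqref{L} and \eqref{small} give
\begin{equation}\label{energy}
\int_0^2h_\beta(t)\,dr\leq\int_0^2h_\beta(0)\,dr+C_0\cN(\delta)^2+C_1t.
\end{equation}
Choosing first $K=K(M_0,c_0)$ large and then $T$ small strictly improves the second assumption.
By continuity, \eqref{boot} holds up to time $T$, and Lemma \ref{l:basic} gives \eqref{APE}.
Also, \eqref{K} and \eqref{small} give
\begin{equation}\label{Sbound}
S\leq C(M_0,c_0,\delta).
\end{equation}

\subsection{Propagation of the $X^4$ norm}
Constants may now depend on $M_0,c_0,\delta$, and $\|\cdot\|$ is the norm of $L^2(r^3dr)$. Write
\begin{gather*}
|f|=|u_t|+|u_r|,\qquad|\partial f|=|D_ru_t|+|D_ru_r|+|u_r|/r,\\
A=D_tu_t,\qquad U=D_rA,\qquad V=\kappa(D_r+3/r+4\ell_r)D_ru_t,\qquad F=1+\|U\|^2+\|V\|^2.
\end{gather*}
We know that $r|f|+\|f/r\|+\|\partial f\|\lesssim1$ and $|A|\lesssim|\partial f|$. Hardy's inequality gives $\|A/r\|\lesssim F^{1/2}$.
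Integrating \eqref{WM} and the definition of $V$ from $r=0$ gives
\[
|u_r|\lesssim r^{-3}\int_0^r\rho^3|A|\,d\rho,\qquad|D_ru_t|\lesssim r^{-3}\int_0^r\rho^3|V|\,d\rho.
\]
Using Hardy's inequality again, and then integrating from $r=2$, we obtain
\begin{equation}\label{ell}
\|\partial f/r\|\lesssim F^{1/2},\qquad|f|^2\lesssim F\log(4/r).
\end{equation}
Since $|\ell_{rr}|\lesssim r^{-2}$, also $\|D_r^2u_r\|+\|D_r^2u_t\|\lesssim F^{1/2}$.
Hence $F$ and the $X^4\times X^3$ norm bound each other.

Differentiating \eqref{WM} in time gives $D_tA=\kappa V+B$, where $B=2\ell_tA+\kappa^2(\Omega+4\ell_{rt})u_r$. It follows that
\begin{equation}\label{UV}
D_tU=\kappa D_rV+B_1,\qquad D_tV=\kappa(D_r+3/r)U+B_2,
\end{equation}
with
\begin{align*}
B_1&=\kappa_rV+D_rB+\Omega A,\\
B_2&=\ell_tV+4\kappa_rU+\kappa(D_r+3/r+4\ell_r)(\Omega u_t)+\kappa(\Omega+4\ell_{rt})D_ru_t.
\end{align*}
The second equation of \eqref{WM} gives $|\ell_{rrt}|\lesssim|\ell_{rt}|/r+|f||\partial f|+|\ell_t||f|^2$. Therefore
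\[
|B_1|+|B_2|\lesssim\Lambda\,(|U|+|V|+|\partial f|/r),\qquad
\Lambda=1+\sup_r\bigl(|\theta|+r|\theta_r|+|\kappa_r|+r|f|^2\bigr).
\]
By \eqref{basic}, \eqref{th} and the Sobolev inequality on each $I_i$, we have $\Lambda\lesssim1+\sum_ia_ib_i$.
By \eqref{ell}, $a_i^2\lesssim(i+1)2^{-i}F$. So, for every $J$,
\[
\Lambda\lesssim\Lambda_J+2^{-J/2}F.
\]

At $r=2$ we have $U=D_t^2u_r-\Omega u_t$, so \eqref{BC} gives $|U|\lesssim1+|A|+|\ddot\tau|$.
The function $\ddot\tau$ solves the boundary value problem with $a=-g\cdot u_{tt}(1)$ and $h=\dt^2|u_t|^2-[\dt^2,|u'|^2]\tau$.
Here $|a|\lesssim F^{1/2}$, and
\[
\|sh\|_{L^1(ds)}\lesssim1+\|D_tA\|+\|U\|\lesssim F^{1/2}
\]
by \eqref{th} and \eqref{ell}. Thus \eqref{Green} gives $|U(2,t)|\lesssim F^{1/2}$.

Choose an orthonormal frame of $u^\perp$ that is parallel in $r$, and parallel in $t$ at $r=2$.
Its connection coefficient in $t$ is bounded by $\int|\Omega|\,dr<\infty$.
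In this frame, \eqref{UV} is the radial form of a symmetric hyperbolic system on a ball in $\mathbb R^4$, with Lipschitz principal coefficients and noncharacteristic boundary.
So the energy identities hold for $L^2$ solutions, by Friedrichs' lemma.

Let $\zeta$ be smooth, with $\zeta=0$ for $r\leq1$ and $\zeta(2)=1$. For small $\epsilon>0$ put
\[
\tilde F=F-\epsilon\int\zeta\,U\cdot V\,r^3dr\simeq F.
\]
The boundary term in $d\tilde F/dt$ is $\kappa r^3\{2U\cdot V-\frac\epsilon2(|U|^2+|V|^2)\}$, which is at most $C|U|^2\lesssim F$.
Hence $d\tilde F/dt\lesssim\Lambda\tilde F$.
If $F\leq K$ on $[0,t]$, choose $J$ with $2^{J/2}\simeq K$. Then \eqref{log} and \eqref{Sbound} give
\[
F(t)\leq CF(0)\exp\bigl(C\sqrt{\log K}\bigr).
\]
This is at most $K/2$ when $K$ is large in terms of $F(0)$. By continuity $F$ stays bounded, and Theorem \ref{th:APE} is proved. \hfill$\Box$

\section{Uniqueness of solutions}\label{s:uni}
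\subsection{An automatic space-time bound}
\begin{lemma}\label{l:auto}
Every stable solution on $[0,T]$ has $S<\infty$.
\end{lemma}

\begin{proof}
Constants depend on $T$ and the bounds in Lemma \ref{l:basic}.
Given a small $\eta>0$, continuity in time provides $R$ with $\sup_t\int_0^{2R}e\leq\eta$.
Put $W=C_R+\iint_{r<R}\omega\cR$, where $C_R\geq1$ bounds all contributions from $r\geq R$.
For each $\rho>0$ this is finite, because $\cR\lesssim e/r$. By \eqref{K} and \eqref{Int},
\[
K_\rho\lesssim W,\qquad\iint_{\rho<r<R}(e_+e_-+n^2)\lesssim\eta W.
\]
On $r<\rho$, \eqref{basic} and \eqref{th} give $\cR\lesssim(\eta/r+1/R)e$. This region therefore contributes at most $C(\eta+\rho/R)W$ to $W$.

On $\rho<r<R$ we have $|\kappa_r|\lesssim\rho^{-1}\int_0^\rho e+\int_\rho^R|Z|^2/r^3$, so $\iint|\kappa_r|e\lesssim\eta W$ there.
In \eqref{thr}, the part of the integral over $(0,\rho)$ is at most $C\rho\int_0^\rho e$.
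It contributes $O(\eta K_\rho)$ to $\iint_{\rho<r<R}|r\theta_r|^2$.
Treating the rest as in Lemma \ref{l:tip}, we get
\[
\iint_{\rho<r<R}(\theta^2+|r\theta_r|^2)\lesssim\eta W+C_R.
\]
Altogether $W\lesssim(\eta+\rho/R)W+C_R(1+W^{1/2})$.
For small $\eta$, this bounds $W$ and $K_\rho$ uniformly as $\rho\to0$.
\end{proof}

\subsection{Estimate of differences}
\begin{proposition}\label{p:diff}
Let $x^1,x^2$ be stable solutions with $S<\infty$, and let $y=x^1-x^2$. For each $\gamma\in(0,1)$,
\[
\sup_{[0,T]}\bigl(\|y\|_{X^1}+\|\dot y\|_{L^2}\bigr)\leq C\bigl(\|y(0)\|_{X^1}+\|\dot y(0)\|_{L^2}\bigr)^\gamma.
\]
The constant depends only on $\gamma$, $T$, and the values of $M$, $c_0$, $S$ for the two solutions.
The same holds if the solutions are only bounded in time with values in $X^3\times X^2$.
\end{proposition}

\begin{proof}
Write $u_i,\tau_i$ for the tangents and tensions. Put $v=u_1-u_2$, $\nu=\tau_1-\tau_2$, and
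\[
E=\int_0^1(|\dot y|^2+\tau_1|v|^2)\,ds\simeq\|y\|_{X^1}^2+\|\dot y\|_{L^2}^2.
\]
We have $\ddot y=(\tau_1v)'+(\nu u_2)'$. The constraint gives $u_2\cdot\dot v=-v\cdot\dot u_1$ and $u_2\cdot v=-|v|^2/2$. Hence
\begin{equation}\label{dE}
\dot E=\int_0^1\bigl(\dot\tau_1|v|^2+2\nu\,v\cdot\dot u_1\bigr)ds.
\end{equation}
With $A=\dot u_1+\dot u_2$ and $B=u_1'+u_2'$, the difference of the equations \eqref{BVP} is
\[
-\nu''+|u_2'|^2\nu=(\dot y\cdot A-\tau_1v\cdot B)'-\dot y\cdot A'+v\cdot(\tau_1B)',
\]
with $\nu(0)=0$ and $\nu'(1)=-g\cdot v(1)$. Integrating by parts against Green's function and using \eqref{Green}, we obtain
\begin{equation}\label{nu}
|\nu(s)|\lesssim s|v(1)|+\int_0^1\min\{s/\sigma,1\}\,d(\sigma)\,\xi(\sigma)\,d\sigma,
\end{equation}
where $d=|\dot y|+s^{1/2}|v|$ and $\xi=|A|+s|A'|+s^{1/2}|B|+s^{3/2}|B'|$.

Let $d_j$ be the $L^2(ds)$ norm of $d$ on the shell $r\in I_j$. Let $a_j,b_j$ now denote the sums of these quantities for the two solutions.
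On that shell, the $L^2(ds)$ norms of $\xi$ and $\dot u_1$ are $O(2^{-j/2}a_j)$ and $O(2^{-j/2}b_j)$.
So \eqref{dE}, \eqref{nu} and \eqref{th} give
\[
\dot E\lesssim|v(1)|E^{1/2}+\sum_{i,j}2^{-|i-j|/2}d_ia_i\,d_jb_j+\sum_jd_j^2\sup_{I_j}|\theta_1|,
\]
where $\theta_1$ belongs to $x^1$.
The terms with all indices at most $J$ sum to $O(\Lambda_JE)$.
Since $\dot y$ and $v$ are bounded, $d_j\lesssim2^{-j}$. Also $a_j+b_j\lesssim2^{j/2}$ and $\sup_{I_j}|\theta_1|\lesssim2^j$.
The remaining terms therefore sum to $O(2^{-J/2})$.

To absorb the trace, take a smooth $\zeta(s)$ with $\zeta=0$ for $s\leq\frac12$ and $\zeta(1)=1$. Multiply the equation for $y$ by $\zeta v$.
Since $\nu'$ is bounded, $u_2\cdot v=-|v|^2/2$, and $|\nu|\lesssim|v(1)|+E^{1/2}$, we get
\[
\frac d{dt}\int\zeta\,\dot y\cdot v\,ds\geq\frac{c_0}4|v(1)|^2-CE.
\]
For small $\epsilon>0$, the function $\tilde E=E-\epsilon\int\zeta\,\dot y\cdot v\,ds\simeq E$ thus satisfies
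$d\tilde E/dt\lesssim\Lambda_J\tilde E+2^{-J/2}$. By \eqref{log},
\[
E(t)\lesssim\exp(C\sqrt J)\,\bigl(E(0)+2^{-J/2}\bigr).
\]
Choose $J$ with $2^{-J/2}\simeq E(0)$, or let $J\to\infty$ if $E(0)=0$.
\end{proof}

\section{Existence of solutions}\label{s:ex}
\begin{lemma}\label{l:dense}
Admissible data with $\inf\tau_0/s>0$ are limits in $X^3\times X^2$ of regular data.
\end{lemma}

\begin{proof}
The device of small corrections near $s=1$ follows \cite{IT3}. Write $u=x_0'$ and $v=x_1'$.
The oscillation of $u$ on $(\delta,2\delta)$ tends to zero with $\delta$.
We may therefore cut off $v$ and make $u$ constant near $s=0$, with a small error in $X^3\times X^2$.
Mollifying and projecting onto the constraints gives smooth approximations $(u_n,v_n)$.
It remains to arrange that, at $s=1$,
\begin{equation}\label{CC}
\mu_0u'=-g+(g\cdot u)u,\qquad\mu_0D_sv+\mu_1u'=(g\cdot u)v,
\end{equation}
where $(\mu_0,\mu_1)=(\tau(1),\dot\tau(1))$ is computed from the data.

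Regard $(\mu_0,\mu_1)$ as parameters, with $\mu_0$ near $\mu_*=\tau_0(1)$ and $\mu_1$ bounded.
Take $\beta_h(s)=h\beta((s-1)/h)$, where $\beta$ is smooth, vanishes for arguments below $-1$, and has $\beta(0)=0$, $\beta'(0)=1$.
Add $\xi\beta_h$ to $u_n$ and $\zeta\beta_{h_n}$ to $v_n$, and project onto the constraints again.
The vectors $\xi,\zeta\perp u_n(1)$ are determined by \eqref{CC}.

By admissibility, $|\xi|\lesssim|\mu_0-\mu_*|+o(1)$ as $n\to\infty$. Choose $h_n$ so small that $\zeta\beta_{h_n}\to0$ in $H^1$, uniformly in the parameters.
By \eqref{Green}, the actual tension of the new data satisfies
\[
|\tau(1)-\mu_*|\leq Ch|\mu_0-\mu_*|+o(1).
\]
Fix $h$ with $Ch\leq\frac12$. By Lemma \ref{l:basic}, $|\dot\tau(1)|\leq K$ for large $n$, with a fixed $K$.
The continuous map $(\mu_0,\mu_1)\mapsto(\tau(1),\dot\tau(1))$ therefore preserves a rectangle $|\mu_0-\mu_*|\leq\epsilon_n$, $|\mu_1|\leq K$, where $\epsilon_n\to0$.
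A fixed point, given by Brouwer's theorem, provides the required data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:EU}]
For regular data, Theorem \ref{th:APE} lets us continue the local solution of \cite{IT3} to $[0,T]$.

For admissible data use Lemma \ref{l:dense}. By \eqref{Green}, the initial values of $\tau/s$ converge uniformly.
The approximating solutions thus exist on a common interval, with \eqref{APE} and \eqref{Sbound}.
They form a Cauchy sequence by Proposition \ref{p:diff}.
By compactness, $u$, $u'$, $u_t$, $\tau$ and $\tau'$ converge locally uniformly on $s>0$.
The limit satisfies the equations, the bounds \eqref{APE}, and $S<\infty$. It is weakly continuous with values in $X^3\times X^2$.

Apply \eqref{energy} to the approximations, with $\delta$ arbitrarily small, and use weak lower semicontinuity. This gives
\[
\limsup_{t\to0}\int h_\beta(t)\,dr\leq\int h_\beta(0)\,dr.
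\]
Since $h_\beta$ is positive definite, $\cZ(t)\to\cZ(0)$ strongly in $L^2$. By \eqref{basic}, $\kappa(t)\to\kappa(0)$ uniformly.
Lemma \ref{l:basic} then gives strong continuity at $t=0$.

At any later time the state is again admissible. We restart there, forward or backward, and identify the solutions by Proposition \ref{p:diff}.
This gives strong continuity at all times.
Uniqueness and H\"older dependence follow from Lemma \ref{l:auto}, Proposition \ref{p:diff} and \eqref{Sbound}.
\end{proof}

\section{Finite time blow-up}\label{s:bu}
We construct a solution that is singular at $t=0$ and reverse time at the end.
Consider planar motions $u=(\cos\psi,\sin\psi,0)$, with $g=(-|g|,0,0)$. Planarity persists by uniqueness.
We regard $p,q,P,Q$ as scalars. The angle satisfies
\begin{equation}\label{angle}
\psi_{tt}=\kappa^2\bigl(\psi_{rr}+(3/r+4\ell_r)\psi_r\bigr),\qquad\tau\psi_r=-|g|\sin\psi\quad\text{at }r=2.
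\end{equation}
The \emph{base solution} is $\psi=\omega_0t$.
Here $\omega_0=0$ and $\tau=s$ if $g\neq0$, while $\omega_0=1$ and $\tau=s-s^2/2$ if $g=0$.

Fix $T\leq\frac14$. A \emph{background} is a regular stable planar solution on $[0,T]$ such that
\[
\psi(\cdot,0)\in C_c^\infty((0,1)),\qquad\psi_t(\cdot,0)=\omega_0,\qquad\kappa<2\ \text{ on }[1,2]\times[0,T].
\]
Finite propagation speed in \eqref{angle} gives $\psi=\omega_0t$ for $r\geq\frac32$.
Let $\Gamma$ be the ray with $\dot\Gamma=\kappa(\Gamma,t)$ and $\Gamma(0)=0$. It stays in $r<\frac32$. Put
\[
G(t)=\kappa(0,0)\exp\Bigl(-5\int_0^t\kappa_r(\Gamma(t'),t')\,dt'\Bigr).
\]
We shall see that $G(t)$ measures the energy at time $t$ of a very short wave placed at the free end at time $0$.

\subsection{Insertion of one wave}
For $\varphi\in C_c^\infty((1,2))$ and $\epsilon>0$, let $x^\lambda$ be the solution with
\[
\psi^\lambda(r,0)=\psi(r,0)+\epsilon\varphi(r/\lambda),\qquad\psi_t^\lambda(r,0)=\omega_0.
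\]
These data are regular, since near $s=1$ their angle agrees with that of the base solution and \eqref{CC} holds for all $\mu_0,\mu_1$.

\begin{proposition}\label{p:ins}
There are $\varphi\neq0$ and $\epsilon,c,C>0$, independent of the background and of $T$, with the following property.
Given a background and $t_0\in(0,T]$, for all small $\lambda$ the solution $x^\lambda$ is again a background, and
\begin{gather}
\|\cZ^\lambda(t)-\cZ(t)\|_{L^2}^2\leq CG(t)\qquad(t_0\leq t\leq T),\label{ins1}\\
\kappa^\lambda(0,0)\leq e^{-c}\kappa(0,0),\qquad G^\lambda(t)\leq e^{-c}G(t)\qquad(t_0\leq t\leq T).\label{ins2}
\end{gather}
As $\lambda\to0$, we have $\kappa^\lambda\to\kappa$ uniformly on $(0,2]\times[t_0,T]$ and on $[1,2]\times[0,T]$.
Also $(x^\lambda,\dot x^\lambda)\to(x,\dot x)$ in $C^0([0,T];X^1\times L^2)$.
\end{proposition}

\begin{proof}
The profile $\varphi$ will be fixed in Step 5, without reference to the background.
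Say that the family is \emph{controlled on $[0,T_1]$} if, for all small $\lambda$, the solutions exist there with uniform values of $M$, $c_0$ and $S$.

\medskip\noindent
{\bf Step 1.} Short times.
The data are bounded in $X^3\times X^2$ by scale invariance. They are uniformly stable by the bound \cite[Lemma 3.4]{IT1}
\[
\tau/s\geq\bigl(|g|+\tfrac12\omega_0^2\exp(-\|s^{1/2}x''\|_{L^2}^2)\bigr)\exp(-\|s^{1/2}x''\|_{L^2}^2).
\]
For $\delta$ small in terms of the background and $\epsilon$, we have $\cN(\delta)\leq C_\varphi\epsilon^2$ for all small $\lambda$.
So, for $\epsilon$ small in terms of $\varphi$ only, the family is controlled on some interval $[0,T_0]$.

Moreover, let $R$ be small, and then let $\sigma$ be small. By \eqref{small}, in the normalized variables of $x^\lambda$ and on $(0,R)\times(0,\sigma)$,
\begin{equation}\label{eps}
\cE^\lambda+\|\theta^\lambda\|_{L^2}+\sup|\kappa^\lambda-1|\lesssim\epsilon^2,\qquad\iint\cR^\lambda\lesssim\epsilon^4,
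\end{equation}
with constants depending only on $\varphi$.

\medskip\noindent
{\bf Step 2.} Transport of the defect.
Suppose that the family is controlled on $[0,T_1]$.
Proposition \ref{p:diff} gives convergence to the background in $X^1\times L^2$.
By compactness, $\psi^\lambda_t$ and $\psi_r^\lambda$ converge uniformly on compact subsets of $(0,2]\times[0,T_1]$.

The same holds for $\kappa^\lambda,\kappa_r^\lambda,\theta^\lambda,\theta_r^\lambda$, and hence for $Z^\lambda$. To see this, take times $t_\lambda\to t$.
At these times $\tau^\lambda$ and $\dot\tau^\lambda$ are bounded in $H^2_{\rm loc}$ and are $O(s^{1/2})$.
Their equations are at most linear in the highest derivatives of $u^\lambda$, so they pass to the weak limit.
Uniqueness for the boundary value problem identifies the limits.
In particular $\kappa^\lambda<2$ on $r\geq1$, so $\psi^\lambda=\omega_0t$ on $r\geq\frac32$.

The differences $\tilde P=P^\lambda-P$ and $\tilde Q=Q^\lambda-Q$ tend weakly to zero. By \eqref{PQ} and the regularity of the background,
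\begin{align*}
(\dt-\kappa^\lambda\dr)\tilde P&=3\kappa_r\tilde P+(\theta-\tfrac32\kappa_r)\tilde Q+o(1),\\
(\dt+\kappa^\lambda\dr)\tilde Q&=-3\kappa_r\tilde Q+(\theta+\tfrac32\kappa_r)\tilde P+o(1),
\end{align*}
with errors in $L^\infty_tL^2_{\rm loc}$.
The fields $(\tilde P,-\kappa^\lambda\tilde P)$ and $(\tilde Q,\kappa^\lambda\tilde Q)$ thus have space-time divergences bounded in $L^2_{\rm loc}$.
The div--curl lemma of Murat and Tartar \cite{Mu} shows that their determinant $2\kappa^\lambda\tilde P\tilde Q$ tends to zero in distributions.

Along a subsequence, $\tilde P^2dr$ and $\tilde Q^2dr$ converge weakly to measures $m_-(t)$ and $m_+(t)$ on $(0,2]$.
The convergence is uniform in $t$, by the equations above, and
\begin{equation}\label{transport}
\dt m_\pm\pm\dr(\kappa m_\pm)=\mp5\kappa_rm_\pm.
\end{equation}
Both measures vanish at $t=0$ and near $r=2$. Hence $m_-=0$, and $m_+(t)$ is supported in $r\leq\Gamma(t)$.

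\medskip\noindent
{\bf Step 3.} No defect is emitted at positive times.
The bound for $S$ gives $\iint_{r<2R}e^\lambda\lesssim R$.
So for each small $R$ and $\lambda$ there is $t_1\leq\sqrt R$ with $\int_0^{2R}e^\lambda(t_1)\,dr\lesssim\sqrt R$.
We claim that on $[t_1,T_1]$,
\[
\lim_{R\to0}\limsup_{\lambda\to0}\cD^\lambda=0.
\]
On $R<r<2R$, the function $P^\lambda$ converges strongly in $L^2$, because $m_-=0$.
There $Z^\lambda$ and the coefficients converge uniformly, and $Q^\lambda$ is bounded in $L^\infty_tL^2$ uniformly in $R$.
Every occurrence of $Q^\lambda$ in $\cR^\lambda$ is multiplied by $\kappa_r^\lambda$, $P^\lambda$ or $Z^\lambda/r$.
The claim therefore follows from \eqref{reg} for the background.

Lemma \ref{l:tip} now gives
\begin{equation}\label{noem}
\lim_{R\to0}\limsup_{\lambda\to0}\Bigl(\sup_{\sqrt R\leq t\leq T_1}\int_0^Re^\lambda\,dr+\frac1R\int_{\sqrt R}^{T_1}\!\!\int_R^{2R}|Q^\lambda|^2\,dr\,dt\Bigr)=0.
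\end{equation}
The characteristics in $r<\Gamma(t)$ leave $r=0$ at positive times.
The second term in \eqref{noem} says that the flux of $m_+$ along them is zero.
So $m_+(t)$ is a point mass at $\Gamma(t)$.
For small $t$ its mass is $O(\kappa(0,0))$, by \eqref{eps}; here $\kappa^\lambda(0,0)\simeq\kappa(0,0)$, again by \eqref{eps}.
By \eqref{transport}, its mass at time $t$ is at most $CG(t)$.

The first term in \eqref{noem} excludes concentration at $r=0$ for $t\geq t_0$. Since the subsequence was arbitrary, \eqref{ins1} holds on $[t_0,T_1]$.
With \eqref{basic}, we also get $\kappa^\lambda\to\kappa$ uniformly on $(0,2]\times[t_0,T_1]$.
Finally, $\cZ^\lambda(t)\to\cZ(t)$ strongly on $r<\Gamma(t_0)/2$ for these $t$.

\medskip\noindent
{\bf Step 4.} Continuation.
Apply Step 3 with $t_0=T_0$. By Lemma \ref{l:basic} and \eqref{equiv}, for small $\lambda$ the state $(x^\lambda,\dot x^\lambda)(T_1)$ satisfies \eqref{ID}.
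The values of $M_0,c_0,\delta$ depend on the background but not on $T_1\in[T_0,T]$.
Theorem \ref{th:EU} and \eqref{Sbound} thus extend the control by a fixed time. After finitely many extensions it reaches $T$.

\medskip\noindent
{\bf Step 5.} The decrease of $G$.
Let $\psi^0$ be the radial solution of the flat wave equation on $\mathbb R^{1+4}$ with data $(\varphi,0)$.
Let $Z^0=(p^0,q^0)=r^{3/2}(\psi^0_t+\psi^0_r,\psi^0_t-\psi^0_r)$, and put
\[
\Pi=\int r\varphi_r^2\,dr,\qquad\Upsilon=\int_0^\infty t^{-3}\int_0^tp^0q^0\,dr\,dt.
\]
The function $I(t)=\int_0^tr^3\psi^0\psi^0_t\,dr$ vanishes for $t\leq\frac12$, and the wave equation gives
\[
\int_0^tp^0q^0\,dr=\dot I-\frac{t^3}2\frac d{dt}\psi^0(t,t)^2.
\]
Since $\psi^0(t,t)$ vanishes at $t=0$ and at infinity, we get $\Upsilon=3\int t^{-4}I\,dt$.
Hence $|\Upsilon|\leq8\|\varphi\|\|\varphi_r\|$, with norms in $L^2(r^3dr)$. On the other hand, $\Pi\geq\|\varphi_r\|^2/4$.
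We fix $\varphi$ so oscillatory that $\frac52|\Upsilon|\leq\Pi/16$.

Below, $o(1)$ is a quantity that can be made arbitrarily small by choosing $R$, then $\sigma\leq t_0$, then $\lambda$ small.
At $t=0$, integrating \eqref{kr} and using \eqref{eps} gives
\[
\ell^\lambda(R,0)-\ell^\lambda(0,0)=\tfrac14\epsilon^2\Pi+O(\epsilon^4)+o(1).
\]
Since $\ell^\lambda(R,0)=\ell(0,0)+o(1)$, we obtain
\begin{equation}\label{drop}
\ell^\lambda(0,0)-\ell(0,0)=-\tfrac14\epsilon^2\Pi+O(\epsilon^4)+o(1).
\end{equation}

For times after $\sigma$, the integrals in $G^\lambda$ and $G$ differ by $o(1)$, by Step 2.
Indeed $\Gamma^\lambda\to\Gamma$ uniformly, because the $\kappa^\lambda$ are bounded and converge on $r>0$ to a Lipschitz function.
The background integral over $[0,\sigma]$ is also $o(1)$.

It remains to compute the integral for $x^\lambda$ over $[0,\sigma]$. It is invariant under normalization.
We use normalized variables and omit the superscript $\lambda$. Then $\Gamma(t)=t(1+O(\epsilon^2))$, and by \eqref{kr},
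\begin{equation}\label{ray}
-5\int_0^\sigma\kappa_r(\Gamma,t)\,dt=\frac52\int_0^\sigma\frac1{\Gamma^3\kappa(\Gamma,t)}\int_0^\Gamma\kappa pq\,dr\,dt.
\end{equation}
Fix a large number $L$ and split the time integral into three parts.

(i) $t\leq\lambda/4$. By finite propagation speed, $\psi$ is the base solution for $r+2t\leq\lambda$. This part is $o(1)$.

(ii) $\lambda/4\leq t\leq L\lambda$. View \eqref{pq} as the flat system with a source of size
\[
O\bigl(|\kappa-1|e^{1/2}+(|\theta|+|\kappa_r|)|Z|\bigr).
\]
On $r\leq4L\lambda$ we have $|Z|\lesssim\epsilon(L\lambda)^{1/2}$, by \eqref{basic}.
So \eqref{eps} bounds this source by $C_L\epsilon^3\lambda$ in $L^1_tL^2_r$ on $(0,4L\lambda)\times(0,L\lambda)$. The flat energy inequality gives
\[
\sup_{t\leq L\lambda}\bigl\|Z(\cdot,t)-\epsilon\lambda^{1/2}Z^0(\cdot/\lambda,t/\lambda)\bigr\|_{L^2(0,2L\lambda)}\leq(C_L\epsilon^3+o(1))\lambda.
\]
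This part of \eqref{ray} is therefore $\frac52\epsilon^2\Upsilon+O(\epsilon^2L^{-2})+O_L(\epsilon^4)+o(1)$.

(iii) $L\lambda\leq t\leq\sigma$. By \eqref{pq},
\[
\dt|Z|^2+\dr\bigl(\kappa(q^2-p^2)\bigr)=O(r^2\cR).
\]
Multiply by $(3t+r+L\lambda)^{-2}$ and by a cutoff supported in $r<R$ and equal to $1$ on $r<R/2$. Since $\kappa\leq2$, \eqref{eps} gives
\[
\iint_{r<R/2}\frac{|Z|^2}{(3t+r+L\lambda)^3}\lesssim\epsilon^2L^{-2}+\epsilon^4+o(1).
\]
The same bound holds for this part of \eqref{ray}.

Combining these estimates with \eqref{drop}, we find, uniformly for $t_0\leq t\leq T$,
\[
\log\frac{G^\lambda(t)}{G(t)}\leq-\frac3{16}\epsilon^2\Pi+C\epsilon^2L^{-2}+C_L\epsilon^4+o(1).
\]
The constants do not depend on the background. Fix $L$ large and then $\epsilon$ small.
Then \eqref{ins2} holds with $c=\epsilon^2\Pi/8$.
\end{proof}

\subsection{Proof of Theorem \ref{th:BU}}
Let $x^{(0)}$ be the base solution. Construct $x^{(n+1)}$ from $x^{(n)}$ by Proposition \ref{p:ins}, with $t_0=T/(n+1)$ and a scale $\lambda_n$.
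Take $\lambda_n$ so small that:
\begin{itemize}
\item the inserted profiles have disjoint supports;
\item $|\ell^{(n+1)}-\ell^{(n)}|\leq2^{-n-3}$ on $(0,2]\times[T/(n+1),T]$;
\item the difference of the solutions in $C^0([0,T];X^1\times L^2)$ is at most $2^{-n}\eta$, where $\eta>0$ is prescribed.
\end{itemize}
For each $t_*>0$, \eqref{ins2} shows that $G^{(n)}$ decays geometrically on $[t_*,T]$.
By \eqref{ins1}, $\cZ^{(n)}$ is a Cauchy sequence in $C^0([t_*,T];L^2)$. Also $\ell^{(n)}$ converges uniformly there.
By Lemma \ref{l:basic}, $(x^{(n)},\dot x^{(n)})$ converges in $C^0([t_*,T];X^3\times X^2)$. The limit $x$ is a stable solution on each such interval.

At $t=T$ the estimates hold from the first step, and $G^{(0)}(T)\lesssim1$ uniformly in $T\leq\frac14$. Hence
\[
\|\cZ^{(n)}(T)\|_{L^2}\leq C+C\sum_{j\geq0}e^{-cj/2},\qquad\tfrac12e^{-1/2}\leq\frac{\tau^{(n)}(s,T)}s\leq e^{1/2}.
\]
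By Lemma \ref{l:basic}, the states at time $T$ are bounded in $X^3\times X^2$ by a constant $M$ independent of $n$ and $T$. They satisfy $\tau/s\geq\frac14$.

At $t=0$, on the other hand,
\[
\int_0^1s|\partial_s^2x^{(n)}|^2ds=\tfrac12n\epsilon^2\Pi\to\infty,\qquad\partial_s\tau^{(n)}(0,0)\leq e^{-2cn}\to0.
\]
The limit $x$ is continuous in $X^1$ up to $t=0$. Its angle at $t=0$ is $\sum_n\epsilon\varphi(r/\lambda_n)$, so $\int s|x''(s,0)|^2ds=\infty$.
Weak lower semicontinuity gives $\int s|x''(s,t)|^2ds\to\infty$ as $t\to0$.
Replacing $t$ by $T-t$ proves both assertions. \hfill$\Box$

\end{document}
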